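\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}

\title[Transnormal functions and exotic smooth structures]{\textbf{Transnormal functions and exotic smooth structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify up to diffeomorphism the closed $4$-manifolds that admit a properly transnormal function, with no assumption on the fundamental group or on orientability, and prove that two of them are diffeomorphic whenever they are homeomorphic. For finite fundamental groups we also remove properness: exactly fifteen manifolds occur, and no exotic $\RP^4$ is among them. In every dimension, we show that a properly transnormal function on a closed manifold acquires level hypersurfaces of constant principal curvatures after a change of metric, provided the dimension is even or the focal set is not a pair of points. This answers a problem of Qian and Tang on exotic spheres and a question of Ge and Radeschi.
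\end{abstract}
\maketitle

\section{Introduction}

A non-constant smooth function $f$ on a Riemannian manifold $N$ is \emph{transnormal} if $|\nabla f|^2=b(f)$ for a smooth function $b$, and \emph{isoparametric} if also $\triangle f=a(f)$ for a continuous function $a$. If in addition every regular level has constant principal curvatures, as happens in the theory of Cartan and M\"unzner on round spheres, then $f$ is \emph{totally isoparametric} \cite{GTY15}. Throughout, $N$ is closed and connected, and we say that it \emph{admits} such a function if it does so for some metric. Wang \cite{Wa87} proved that the minimum and maximum sets $M_-$, $M_+$ of a transnormal function, its \emph{focal varieties}, are submanifolds and that the other levels are tubes around them. One calls $f$ \emph{proper} if all components of $M_\pm$ have codimension at least two.

Ge and Tang \cite{GT13} discovered that in dimension four these functions detect the smooth structure: a homotopy $4$-sphere that admits a properly transnormal function is diffeomorphic to $S^4$. Ge and Radeschi \cite{GR15} extended this to all simply connected $4$-manifolds, where exactly $S^4$, $\CP^2$, $S^2\times S^2$ and $\CP^2\#\pm\CP^2$ occur. Beyond the simply connected case, the closest work we know is that of Li \cite{Li25}. He showed that in the proper case $N^4$ is an $S^2$-bundle over a hyperbolic surface, or else $\pi_1(N)$ is abelian or a semidirect product of two cyclic groups.

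Our main result settles the proper case completely. To state it, write a lens space as $L=L(p,q)=S^3/\langle(\zeta^2,\zeta^{2q})\rangle$, where $S^3\subset\C^2$, $p\geq1$ and $\zeta=e^{\pi i/p}$. We associate with $L$ the following manifolds:
\begin{itemize}
\item $X_1(L)=L\times S^1$;
\item $X_2(L)$, the mapping torus of the isometry of $L$ given by $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ if $p\geq3$, and by $(z_1,z_2)\mapsto(z_1,\bar z_2)$ if $p\leq2$;
\item $X_3(L)$, for even $p$, the double of the nontrivial interval bundle over $L$;
\item $X_4(L)$, for even $p$, obtained from $L\times[0,1]$ by dividing its two ends by the free involutions $(\zeta,\zeta^q)$ and $(\zeta,-\zeta^q)$ respectively.
\end{itemize}
We also need the circle sum $\RP^4\#_{S^1}\RP^4$, whose definition is recalled in Section \ref{sec-four}.

\begin{thm}\label{main}
A closed $4$-manifold admits a properly transnormal function if and only if it is diffeomorphic to one of the following:
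\begin{itemize}
\item[(A)] $S^4$, $\CP^2$, $\CP^2\#\CP^2$, $\RP^4$, $\RP^4\#_{S^1}\RP^4$, or the nontrivial $\RP^2$-bundle over $S^2$;
\item[(B)] an $S^2$-bundle over a closed surface;
\item[(C)] one of the manifolds $X_i(L)$.
\end{itemize}
Two such manifolds are diffeomorphic if they are homeomorphic. Hence, up to diffeomorphism, a closed topological $4$-manifold has at most one smooth structure that admits a properly transnormal function.
\end{thm}

When the fundamental group is finite, properness can be dropped as well.

\begin{thm}\label{finite}
Exactly fifteen closed $4$-manifolds with finite fundamental group admit a transnormal function. They are the six manifolds in (A), the six $S^2$-bundles over $S^2$ and $\RP^2$, the two $\RP^2$-bundles over $\RP^2$, and the quotient of $S^2\times S^2$ by the group $\Z_4$ generated by $(x,y)\mapsto(y,-x)$. No two of them are homotopy equivalent.
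\end{thm}

For instance, the exotic real projective $4$-spaces of Cappell and Shaneson \cite{CS76} admit no transnormal function at all.

In higher dimensions the question is one of existence. Ge and Tang constructed a transnormal, non-isoparametric function on the Gromoll--Meyer sphere, and asked whether exotic $n$-spheres, $n>4$, admit isoparametric functions with the focal varieties found on $S^n$. Qian and Tang \cite{QT15} showed that a change of metric makes any properly transnormal function isoparametric, and Ge \cite{Ge16} deduced a positive answer. Much less was known about constant principal curvatures. Qian and Tang proved that an odd-dimensional exotic sphere admits no totally isoparametric function with two points as focal varieties, and posed the even-dimensional case as a problem \cite[Theorem 1.2, Problem 4.1]{QT15}. We show that an obstruction can occur only in the situation they found.

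\begin{thm}\label{total}
Let $f$ be a properly transnormal function on a closed Riemannian manifold $N^n$. If $n$ is odd, assume that $M_-$ and $M_+$ are not both points. Then $N$ has a metric for which $f$ is totally isoparametric, each regular level has at most two distinct principal curvatures, and $M_\pm$ are totally geodesic.
\end{thm}

By the theorem of Qian and Tang just quoted, the assumption for odd $n$ cannot be omitted. We prove Theorem \ref{total} in Section \ref{sec-total}, and Theorems \ref{main} and \ref{finite} in Section \ref{sec-four}. The consequences for exotic spheres are drawn in Section \ref{sec-spheres}.

\section{Totally isoparametric functions on Riemannian manifolds}\label{sec-total}

For a Euclidean vector bundle $\xi$, let $D(\xi)$, $S(\xi)$ and $P(\xi)$ be its disk, sphere and projective bundles. We write $\eps$ for a trivial line bundle.

Let $f$ be properly transnormal on $N^n$. By \cite{Wa87} and \cite[Theorem 2.2]{GT13}, all levels of $f$ are connected, and $f$ is a strictly increasing function of the distance $r\in[0,\ell]$ from $M_-$. The distance from $M_+$ is $\ell-r$, and the normal exponential map identifies $N\setminus M_\mp$ with the open disk bundle of radius $\ell$ in the normal bundle $\xi_\pm$ of $M_\pm$. Thus
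\begin{equation}\label{split}
N\cong D(\xi_-)\cup_\varphi D(\xi_+),\qquad \varphi:S(\xi_-)\rightarrow S(\xi_+),
\end{equation}
and $N\setminus(M_-\cup M_+)=(0,\ell)\times M$, where $M$ is a regular level. Conversely, every manifold (\ref{split}) with connected bases and ranks at least two admits a properly transnormal function \cite{QT15}.

To prove Theorem \ref{total} we have to join two given metrics on $M$ by a path $g_r$ such that the eigenvalues of $g_r^{-1}g_r'$ depend only on $r$. We build it from the following steps. Let $h$ be a metric on a manifold $M^m$, let $E\subset TM$ be a smooth subbundle of rank $k$, and let $t$ be a real \emph{constant}. The \emph{stretch} of $h$ along $E$ is
$$T_{E,t}\,h=e^{(m-k)t}\,h|_E\oplus e^{-kt}\,h|_{E^\perp}.$$
It changes neither the volume density nor $E^\perp$. In particular $T_{E,-t}T_{E,t}$ is the identity on all metrics. The proof of the next lemma follows the familiar pattern of controllability arguments.

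\begin{lem}\label{stretch}
Let $M^m$ be a closed manifold whose tangent bundle has a subbundle of rank $k$, $0<k<m$. Then any two metrics on $M$ with the same volume density are related by finitely many stretches.
\end{lem}

\begin{proof}
Let $X\rightarrow M$ be the bundle of inner products with the given density. Its space of smooth sections is path connected, because any two sections are joined by a path $h(e^{sA}\cdot,\cdot)$ with $A$ symmetric and traceless. Being related by stretches is an equivalence relation. So it suffices to show that the class of any section $h$ contains a $C^0$-neighborhood of $h$.

The tangent space of $X_x$ at $h_x$ consists of the $h$-traceless symmetric forms. For a $k$-plane $E\subset T_xM$, let $W(E)$ be the subspace of forms that vanish on $E\times E$ and on $E^\perp\times E^\perp$. The spaces $W(E)$ together contain the symmetric products of all pairs of orthogonal covectors, so they span this tangent space. Every $k$-plane at $x$ is the fiber of a global subbundle, as one sees by moving the given subbundle by an automorphism of $TM$. Spanning is an open condition and $M$ is compact. Hence there are subbundles $E_1,\dots,E_d$ of rank $k$ with
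\begin{equation}\label{span}
W(E_{1,x})+\dots+W(E_{d,x})=T_{h_x}X_x\qquad\text{for all }x\in M.
\end{equation}

Let $Y\rightarrow M$ be the bundle of $d$-tuples of tangent $k$-planes. Stretches are defined pointwise, so we have a smooth map over $M$,
$$\Phi:Y\rightarrow X,\qquad \Phi(F_1,\dots,F_d)=(T_{F_d,-1}T_{E_d,1})\cdots(T_{F_1,-1}T_{E_1,1})\,h .$$
It takes the section $\sigma=(E_1,\dots,E_d)$ to $h$. If only $F_i$ is moved away from $E_i$, the other brackets remain the identity, and the value of $\Phi$ is
$$T_{F_i,-1}h_i=e^kh_i+(e^{k-m}-e^k)\,h_i(\mathrm{pr}_{F_i}\cdot,\cdot).$$
Here $h_i=T_{E_i,1}h$, and $\mathrm{pr}_{F_i}$ is the $h_i$-orthogonal projection onto $F_i$. Let $F_i$ be the graph of $su$, where $u:E_i\rightarrow E_i^\perp$ is linear. The derivative of $\mathrm{pr}_{F_i}$ at $s=0$ is $u+u^*$. Hence the $i$-th partial differential of $\Phi$ at $\sigma$ has image $W(E_i)$, and by (\ref{span}) the vertical differential of $\Phi$ is onto along $\sigma$.

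Choose a complement $K$ to its kernel in the vertical tangent bundle of $Y$ along $\sigma$. Composing the fiberwise exponential map $K\rightarrow Y$ with $\Phi$ gives a map $K\rightarrow X$ over $M$. It takes the zero section to $h$ and has invertible differential there. It is therefore a diffeomorphism from a neighborhood of the zero section onto a neighborhood of $h(M)$. Every smooth section of $X$ in the latter neighborhood equals $\Phi(F_1,\dots,F_d)$ for smooth subbundles $F_i$, and so arises from $h$ by $2d$ stretches.
\end{proof}

In the following proof, the use of connection metrics and of Moser's theorem is taken from \cite{QT15}. Lemma \ref{stretch} replaces the conformal correction made there.

\begin{proof}[Proof of Theorem \ref{total}]
Choose metrics on $M_\pm$ and metric connections on $\xi_\pm$. They define smooth connection metrics near $M_\pm$, which on $(0,\ell)\times M$ read
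\begin{equation}\label{ends}
dr^2+h_-^B+r^2h_-^V,\qquad dr^2+h_+^B+(\ell-r)^2h_+^V .
\end{equation}
Here $h_\pm^B$ and $h_\pm^V$ are the horizontal and vertical parts of the connection metric $h_\pm$ on $S(\xi_\pm)\cong M$. The zero sections are fixed sets of the isometry $-1$, hence totally geodesic.

Choose $c>0$ so that $ch_-$ and $h_+$ have the same total volume. By Moser's theorem \cite{Mo65}, which holds for densities, there is a diffeomorphism $\psi$ of $M$, isotopic to the identity, such that $ch_-$ and $\psi^*h_+$ have the same volume density.

These two metrics are related by stretches. Indeed, if a focal variety has positive dimension, the vertical bundle of $M$ over it is a nonzero proper subbundle of $TM$, and Lemma \ref{stretch} applies. Otherwise $M=S^{n-1}$ with $n$ even. For $n\geq4$ this sphere has a line field and the lemma applies again. For $n=2$ the two metrics are equal.

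Now define metrics $g_r$, $0<r<\ell$, on $M$. Start with $h_-^B+r^2h_-^V$ for small $r$, and change the coefficient of $h_-^V$ to reach $h_-$. Rescale to $ch_-$. Carry out the stretches one after another, letting each parameter run from $0$ to its final value, to reach $\psi^*h_+$. Finally change the coefficient of $\psi^*h_+^V$ so that $g_r=\psi^*(h_+^B+(\ell-r)^2h_+^V)$ near $\ell$. We keep $g_r$ constant near each junction, so the family is smooth. On each piece,
$$g_r=\alpha(r)\,h|_E\oplus\beta(r)\,h|_{E^\perp}$$
for a fixed metric $h$ and a fixed, possibly zero, subbundle $E$. Hence the principal curvatures of $\{r\}\times M$ for the metric $dr^2+g_r$ are among the two numbers $-\alpha'/2\alpha$ and $-\beta'/2\beta$.

Let $\psi_r$ be an isotopy equal to the identity near $r=0$ and to $\psi$ near $r=\ell$. Push $dr^2+g_r$ forward by $(r,x)\mapsto(r,\psi_r(x))$. The resulting metric agrees with (\ref{ends}) near the ends, so it extends smoothly to $N$. The push-forward preserves $r$. Thus the regular levels of $f$ have at most two principal curvatures, both constant, and $|\nabla r|=1$, which gives $|\nabla f|^2=b(f)$ with the original $b$. It follows that $\triangle f$ is constant on each regular level, and by continuity on $M_\pm$. So $\triangle f$ is a continuous function of $f$.
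\end{proof}

\begin{rem}
Ge and Radeschi \cite[Section 3]{GR15} left open whether their foliation of $\CP^2\#-\CP^2$ with regular leaf $S^1\times S^2$ can be made totally isoparametric. By Theorem \ref{total} it can. More generally, every manifold in Theorem \ref{main} admits a totally isoparametric function.
\end{rem}

\section{Classification and uniqueness in dimension four}\label{sec-four}

As in \cite{GT13} and \cite{GR15}, we study the gluing map in (\ref{split}). The diffeomorphism type of $N$ is unchanged if $\varphi$ is altered by an isotopy, or by a diffeomorphism that extends over one of the disk bundles. Call a diffeomorphism of sphere bundles \emph{linear} if it maps fibers isometrically onto fibers. Linear maps extend over the disk bundles. If $\varphi$ is linear, $N$ is the double $S(\xi_-\oplus\eps)$. We use freely that $\Diff(S^2)\simeq O(3)$ and $\Diff(\RP^2)\simeq SO(3)$ (see \cite{Gr73}).

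Plane bundles over a surface are classified by $w_1$ and the twisted Euler class. Let $\gamma$ be the canonical line bundle of $\RP^2$. Over $S^2$ and $\RP^2$ we have the following list, in which $e\geq1$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{base}&\xi&S(\xi)&\pi_1S(\xi)\\ \hline
S^2&2\eps&S^2\times S^1&\Z\\
\RP^2&2\eps&\RP^2\times S^1&\Z_2\times\Z\\
\RP^2&2\gamma&S^2\tilde\times S^1&\Z\\
\RP^2&\gamma\oplus\eps&\RP^3\#\RP^3&\Z_2*\Z_2\\ \hline
S^2&\text{Euler number }e&\Z_e\backslash S^3&\Z_e\\
\RP^2&\text{twisted Euler number }e&Q_{4e}\backslash S^3&Q_{4e}
\end{array}
\end{equation}

We call the first four bundles \emph{flat}. Their disk bundles are $S^2\times D^2$ and its quotients by $(x,z)\mapsto(-x,z)$, $(-x,-z)$, $(-x,\bar z)$ respectively. The images in $S(\xi)$ of the spheres $S^2\times\{z\}$ will be called \emph{slices}.

We call the other bundles \emph{spherical}. Let $U=\{\exp(i\theta)\}$ in the unit quaternions $S^3$, and let $\Nor(\cdot)$ denote the normalizer in $S^3$. Then $S(\xi)=\Gamma\backslash S^3$, where $\Gamma$ is $\Z_e\subset U$ or $Q_{4e}=\langle\exp(\pi i/e),j\rangle$, and the fibers are the images of the circles $Ux$. Every diffeomorphism of a spherical space form of dimension three is isotopic to an isometry \cite{Ce68,Mc02}. The orientation-preserving isometries of $\Gamma\backslash S^3$ are induced by
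\begin{equation}\label{isom}
x\mapsto uxv,\qquad u\in\Nor(\Gamma),\quad v\in S^3,
\end{equation}
and there are no other isometries unless $\Gamma\subset\{\pm1\}$. The map (\ref{isom}) is linear if $u\in\Nor(U)$.

For the flat bundles we have the following.

\begin{lem}\label{mcg}
\begin{itemize}
\item[(a)] Every diffeomorphism of $S^2\times S^1$ or $\RP^2\times S^1$ is isotopic to one of the form $(x,z)\mapsto(A(z)x,z^{\pm1})$ with $A:S^1\rightarrow O(3)$.
\item[(b)] $\pi_0\Diff(S(2\gamma))\cong\Z_2\oplus\Z_2$ is generated by $(x,z)\mapsto(x,\bar z)$ and by a \emph{twist}, which maps each slice to itself by a rotation.
\item[(c)] Every diffeomorphism of $S(\gamma\oplus\eps)$ is isotopic to one of the four maps $(x,z)\mapsto(\pm x,\pm z)$.
\end{itemize}
\end{lem}

\begin{proof}
The case of $S^2\times S^1$ is due to Gluck \cite{Gl62}, and (b) to Kim and Raymond \cite{KR90}. The group $\Diff(\RP^3\#\RP^3)\simeq O(1)\times O(3)$ has four components \cite{BK19}. The maps in (c) are distinguished by their effect on the orientation and on $H_1$, which proves (c).

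For $P\times S^1$, $P=\RP^2$, we include an argument along standard lines. Let $\varphi$ be a diffeomorphism, and make $\varphi(P_0)$ transverse to the slice $P_0=P\times\{1\}$. Both surfaces are two-sided. So each intersection circle is two-sided in both, and bounds a disk in both. Since $P\times S^1$ is irreducible, the innermost disk argument removes all these circles. Now $\varphi(P_0)$ lies in the interior of $P\times I$, the manifold cut open along $P_0$. Its preimage in $S^2\times I$ is a sphere invariant under a free involution, so it bounds no ball and cuts $S^2\times I$ into two copies of $S^2\times I$. A free involution of $S^2\times I$ preserving the boundary components has quotient $P\times I$ \cite{Liv63,Ru76}. Hence $\varphi(P_0)$ is parallel to $P_0$. After an isotopy, and possibly composition with $z\mapsto\bar z$, we may assume that $\varphi$ is the identity near $P_0$. We regard it as a diffeomorphism of $P\times I$.

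It suffices to isotope $\varphi$ to the identity of $P\times I$ without keeping the boundary fixed. For then, by isotopy extension, $\varphi$ is isotopic relative to the boundary to a level-preserving map, that is, to a loop in $\Diff(P)\simeq SO(3)$.

Take two distinct lines $\lambda,\lambda'\subset P$, meeting at $x$. Make the annuli $\lambda\times I$ and $\varphi(\lambda'\times I)$ transverse. Their intersection contains an arc from $(x,0)$ to $(x,1)$. This arc joins the two boundary circles of each annulus, so it is isotopic both to $\{x\}\times I$ and to $\varphi(\{x\}\times I)$. We may thus assume that $\varphi$ fixes $\{x\}\times I$ pointwise, and that on a tubular neighborhood $D\times I$ it is given by a path in the stabilizer $O(2)\subset SO(3)$ of $x$. Level-preserving maps are isotopic to the identity, so we may even assume that $\varphi$ is the identity on $D\times I$.

What remains is a solid Klein bottle, the product of a M\"obius band with $I$. A diffeomorphism of the M\"obius band fixing the boundary is isotopic to the identity relative to the boundary \cite{Ep66}. So we may assume that $\varphi$ fixes the boundary of the solid Klein bottle, and then, by irreducibility, a meridian disk. Cerf's theorem \cite{Ce68}, applied to the complementary ball, finishes the proof.
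\end{proof}

The first generator in (b) is linear. Hence a union of two copies of $D(2\gamma)$ is either the double $S(2\gamma\oplus\eps)$ or the manifold glued by the twist. The latter is denoted by $\RP^4\#_{S^1}\RP^4$ (see \cite{HH23}), because $D(2\gamma)$ is the complement of an open tube around $\RP^1\subset\RP^4$.

\begin{lem}\label{aspherical}
Let $\xi,\xi'$ be plane bundles over closed aspherical surfaces. Any isomorphism $\pi_1S(\xi)\rightarrow\pi_1S(\xi')$ that matches the fiber subgroups is induced, up to conjugation, by a linear diffeomorphism. Any two diffeomorphisms inducing it are isotopic.
\end{lem}

\begin{proof}
The isomorphism is induced by a homotopy equivalence, and the quotient isomorphism by a diffeomorphism of the bases. By homotopy lifting we may assume that the former covers the latter. It then has degree $\pm1$ on each fiber. The inclusion of $O(2)$ in the space of homotopy equivalences of $S^1$ is a homotopy equivalence, so the map can be deformed fiberwise to a linear one. The manifolds $S(\xi)$ are $P^2$-irreducible and sufficiently large, and on such manifolds homotopic diffeomorphisms are isotopic \cite{Wal68,Ha76}.
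\end{proof}

\begin{prop}\label{list}
A closed $4$-manifold admits a properly transnormal function if and only if it is one of the manifolds in (A), (B), (C).
\end{prop}

\begin{proof}
An $S^2$-bundle over a surface is the sphere bundle of a rank three vector bundle. That bundle splits as $\xi\oplus\eps$, so the manifold is the double of $D(\xi)$. The manifolds in (A) also have the form (\ref{split}), by \cite{GR15} or by their descriptions above and below. Those in (C) are quotients of $S^3\times\R$ to which the properly transnormal function $|z_1|^2$ descends.

Conversely, let $N$ be given by (\ref{split}). The simply connected case is \cite[Theorem 1.1]{GR15}, so assume $\pi_1(N)\neq1$. Put $\Pi=\pi_1(M)$, and let $C_\pm$ be the kernels of the surjections $\Pi\rightarrow\pi_1(M_\pm)$. Then $\pi_1(N)=\Pi/C_-C_+$, so neither focal variety is a point or $S^2$. A circle bundle is aspherical exactly when its base is. This leaves three cases.

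\emph{Case 1: one focal variety, say $M_-$, is a circle.} Then $M$ is $S^2\times S^1$ or $S^2\tilde\times S^1$, and the slices are the fibers of $S(\xi_-)$. By Lemma \ref{mcg}, every diffeomorphism of $M$ extends over $D(\xi_-)$, so $N$ is determined by $\xi_+$. If $M_+$ is a circle, $N$ is $X_1(S^3)$ or $X_2(S^3)$. Otherwise $M_+=\RP^2$, and $\xi_+=2\gamma$ by (\ref{table}). Thus $N\cong\RP^4$.

\emph{Case 2: $M_\pm=\RP^2$.} By (\ref{table}), $\xi_-$ and $\xi_+$ are the same bundle $\xi$. If $\xi$ is flat, we apply Lemma \ref{mcg}. For $\xi=2\eps$, $N$ is one of the two $\RP^2$-bundles over $S^2$. For $\xi=\gamma\oplus\eps$, it is the double. For $\xi=2\gamma$, it is the double or $\RP^4\#_{S^1}\RP^4$.

If $\xi$ is spherical, we may take $\varphi$ of the form (\ref{isom}) with $\Gamma=Q_{4e}$. The subgroups $C_\pm$ have index two and $\pi_1(N)\neq1$, so they coincide. This means that $u$ normalizes $\Gamma\cap U\cong\Z_{2e}$. For $e\geq2$ it follows that $u\in\Nor(U)$. For $e=1$ we have $\Gamma=\langle j\rangle$ and
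\begin{equation}\label{normalizer}
\Nor(\Gamma)=\{\exp(j\theta)\}\cup\{\exp(j\theta)\,i\},
\end{equation}
so $u$ can be deformed in $\Nor(\Gamma)$ to $1$ or $i$. In either case $\varphi$ is isotopic to a linear map, and $N$ is in (B).

\emph{Case 3: $M_\pm$ are aspherical surfaces.} The groups $C_\pm$ are infinite cyclic. If they are equal, $N$ is in (B) by Lemma \ref{aspherical}; for hyperbolic bases this is the argument of \cite{Li25}.

Suppose $C_-\neq C_+$. Since both groups $\Pi/C_\pm$ are torsion free, $C_-\cap C_+=1$. So $\pi_1(M_-)$ has an infinite cyclic normal subgroup, and $M_-$ is a torus or a Klein bottle. A subgroup of finite index in $\Pi$ is then a central extension of $\Z^2$ by $C_-$ whose center is larger than $C_-$. Such an extension is abelian. Hence $\Pi$ is torsion free and virtually $\Z^3$, so it acts freely and cocompactly on $\R^3$ as a crystallographic group.

The normal abelian subgroups $C_\pm$ consist of translations. Choose linear coordinates $(\theta_1,\theta_2,s)$ in which $C_-$ and $C_+$ are generated by $(2\pi,0,0)$ and $(0,2\pi,0)$, with the $s$-axis orthogonal to both. Every element of $\Pi$ has linear part $\mathrm{diag}(\pm1,\pm1,\pm1)$. The group $\Pi/C_-$ acts properly on the $(\theta_2,s)$-plane, and freely because it is torsion free. The same holds for $\Pi/C_+$ on the $(\theta_1,s)$-plane. So the $\theta_1$-lines and the $\theta_2$-lines make $\R^3/\Pi$ the circle bundle of a plane bundle in two ways. Lemma \ref{aspherical} identifies these linearly with $S(\xi_-)$ and $S(\xi_+)$, in such a way that $\varphi$ becomes isotopic to the identity.

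Put $\Lambda=\Pi/C_-C_+\subset O(2)\times O(2)\times\Isom(\R)$. The two disk bundles are $(D^2\times S^1\times\R)/\Lambda$ and $(S^1\times D^2\times\R)/\Lambda$. Therefore
\begin{equation}\label{quotient}
N\cong(S^3\times\R)/\Lambda .
\end{equation}
A nontrivial element of $\Lambda$ that fixes some $s\in\R$ has no fixed point on either circle, so it acts on both by nontrivial rotations. Hence every stabilizer $\Lambda_s$ is a finite cyclic group acting freely on $S^3$ through $SO(2)\times SO(2)$. In particular, if $\Lambda'$ is the kernel of the action on $\R$, then $S^3/\Lambda'$ is a lens space $L=L(p,q)$. The group $\Lambda/\Lambda'$ is infinite cyclic or infinite dihedral.

In the cyclic case, $N$ is the mapping torus of an element of $O(2)\times O(2)$ that normalizes $\Lambda'$. Up to isotopy, this element conjugates none, both, or one of the coordinates, and the last is possible only for $p\leq2$. For $p\leq2$ all of $SO(4)$ acts on $L$, so only the effect on the orientation matters. Thus $N$ is $X_1(L)$ or $X_2(L)$.

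In the dihedral case, $N$ arises from $L\times[0,1]$ by dividing the ends by involutions $(\zeta,\zeta^{q_0})$ and $(\zeta,\zeta^{q_1})$. Here $q_0,q_1$ are prime to $2p$ and congruent to $q$ modulo $p$. If $q_0\equiv q_1$ modulo $2p$, then $N=X_3(L(2p,q_0))$. Otherwise $p$ is even and $N=X_4(L)$.
\end{proof}

We turn to functions that need not be proper.

\begin{prop}\label{improper}
A closed $4$-manifold with finite fundamental group admits a transnormal function if and only if it is one of the manifolds in Theorem \ref{finite}.
\end{prop}

\begin{proof}
The $\RP^2$-bundles over $\RP^2$ are $P(2\eps\oplus\eps)$ and $P(2\gamma\oplus\eps)$. On them the square of the last coordinate of a unit vector is transnormal for a connection metric. On $(S^2\times S^2)/\Z_4$ the function $\langle x,y\rangle^2$ is transnormal. The other manifolds are covered by Proposition \ref{list}.

Conversely, a transnormal function splits $N$ into two disk bundles of positive rank \cite{Wa87,LY24}, and we may take the bases connected \cite[Proposition 4.1]{DGK23}. If both ranks are one, $\pi_1(N)$ maps onto $\Z$ or $\Z_2*\Z_2$, which is excluded. If both are at least two, Proposition \ref{list} applies. So we may assume that
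$$N=D(\xi)/\tau,$$
where $\xi\rightarrow B$ has rank at least two and the boundary $S(\xi)$ is divided by a free involution $\tau$. We may conjugate $\tau$ by any diffeomorphism that extends over $D(\xi)$; call the resulting involutions \emph{equivalent} to $\tau$.

As in \cite{Li25}, consider the double cover $\widetilde N=D(\xi)\cup_\tau D(\xi)$. Its fundamental group is finite, so Cases 1 and 3 above show that $B$ is a point, $S^2$ or $\RP^2$. We shall use the following observation twice.

\smallskip
$(*)$ \emph{Suppose $\widetilde N$ is an $S^2$-bundle over $S^2$, and the deck transformation is linear and covers a half-turn. Then $N$ is $S(2\gamma\oplus\eps)$ or $\RP^4\#_{S^1}\RP^4$.}
\smallskip

Indeed, the deck transformation is antipodal over each of the two fixed points, and the bundle is equivariantly trivial over the hemispheres centered at them. So $N$ is a union of two copies of $(S^2\times D^2)/(-1,-1)=D(2\gamma)$.

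\emph{Step 1: flat bundles.} The closed $3$-manifolds covered by $S^2\times\R$ are exactly the first four in (\ref{table}) \cite{To74}. Listing their connected double covers, we find $\tau=\varphi\tau_0\varphi^{-1}$, where either $\tau_0(x,z)=(x,-z)$, or $B=S^2$ and $\tau_0(x,z)$ is one of $(-x,-z)$, $(-x,z)$, $(-x,\bar z)$. Up to equivalence, $\varphi$ is as in Lemma \ref{mcg}.

If $\xi$ is $\gamma\oplus\eps$ or $2\gamma$, then $\varphi$ commutes with $\tau_0$; for $2\gamma$, note that $\tau_0$ is the antipodal map of each slice. Hence $N=P(\xi\oplus\eps)$.

If $\xi=2\eps$, then $\tau$ maps slices isometrically to slices and covers $z\mapsto-z$, $z$ or $\bar z$. In the first case $N$ is a $B$-bundle over $\RP^2$. In the second, $\tau=\tau_0$ and $N=S(\gamma\oplus2\eps)$. In the third, $(*)$ applies.

\emph{Step 2: reduction to isometries.} In all remaining cases $S(\xi)$ is a spherical space form. By Perelman's elliptization theorem \cite{MT07}, $\tau$ preserves some metric of curvature one. Diffeomorphic spherical space forms are isometric, and their diffeomorphisms are isotopic to isometries \cite{Mc02}. So $\tau$ is equivalent to an isometry of the standard metric. Being free, this isometry preserves orientation. If $B$ is a point, we get $N=\RP^4$. Otherwise $\tau$ has the form (\ref{isom}).

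\emph{Step 3: $u\in\Nor(U)$.} Now $\tau$ is linear and covers an isometry $\tau_B$ of $B$ with $\tau_B^2=1$. Moreover $\widetilde N=S(\xi\oplus\eps)$, with deck transformation $\tau\oplus(-1)$. Over a fixed point of $\tau_B$ the map $\tau$ is $-1$, because it is free. Since $\tau$ preserves orientation, $\tau_B$ is not a reflection near such a point. But every nontrivial isometric involution of $\RP^2$ fixes a line. So there are three possibilities:
\begin{itemize}
\item $\tau_B$ is the identity, and $N=P(\xi\oplus\eps)$;
\item $B=S^2$, $\tau_B$ is antipodal, and $N$ is an $S^2$-bundle over $\RP^2$;
\item $B=S^2$, $\tau_B$ is a half-turn, and $(*)$ applies.
\end{itemize}
For $B=\RP^2$, this step always gives $\pi_1(N)=\Z_2\oplus\Z_2$.

\emph{Step 4: exceptional involutions.} Call $\tau$ \emph{exceptional} if it is not equivalent to an involution of Step 3. If $e\geq3$, then $\Nor(\Gamma)\subset\Nor(U)$. If $\Gamma\subset\{\pm1\}$, then $\Nor(\Gamma)=S^3$ is connected and $u$ can be conjugated into $U$. So an exceptional involution has $\Gamma=Q_8$ or $Q_4$. From $\tau^2=1$ we get $u^2\in\Gamma$ and $v^2=\pm1$. Up to equivalence, $v$ is $1$ or $i$.

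Let $\Gamma=Q_8$. Then $\Nor(\Gamma)/\Gamma$ is the permutation group of the axes $i,j,k$, and $u$ gives a transposition that moves the axis $i$. Conjugating by $\exp(\pi i/4)\in\Nor(\Gamma)\cap U$ if necessary, we may take $u=(i+j)/\sqrt2$. As $u$ is conjugate to $-i$, the map $x\mapsto uxi$ has a fixed point. So $v=1$, and there is at most one exceptional class.

To identify it, view $S^4$ as the unit sphere of traceless symmetric $3\times3$ matrices. The antipodal map exchanges the halves $\{\pm\det\geq0\}$, which are disk bundles over Veronese surfaces with boundary $Q_8\backslash S^3$. This presents $\RP^4$ as $D(\xi)/\tau$, and $\tau$ is exceptional because $\pi_1(\RP^4)=\Z_2$. Hence $N\cong\RP^4$.

Let $\Gamma=Q_4=\langle j\rangle$. Every element of the second component in (\ref{normalizer}) is conjugate to $i$ under the first. So we may take $u=\exp(\pi j/4)$, and there are at most two exceptional classes, given by $v=1$ and $v=i$.

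To identify them, let $\rho\in SO(3)$ be the identity or a half-turn, and put
$$\sigma_\rho(x,y)=(\rho y,-\rho x),\qquad (x,y)\in S^2\times S^2 .$$
Then $\sigma_\rho^2=(-1,-1)$, so $\sigma_\rho$ generates a free $\Z_4$-action, and $\sigma_\rho$ changes the sign of $\langle x,y\rangle$. The quotient is therefore $D(\xi)/\tau_\rho$, where $D(\xi)=\{\langle x,y\rangle\geq0\}/\pm1$ is a disk bundle over the diagonal $\RP^2$. Its boundary is doubly covered by $\{\langle x,y\rangle=0\}=SO(3)$, so $e=1$. Both involutions $\tau_\rho$ are exceptional, because the fundamental group is $\Z_4$.

On $SO(3)$, the map $\sigma_\rho$ is $A\mapsto\rho AJ$, with $J$ a quarter-turn. Up to conjugacy it lifts to $x\mapsto x\exp(\pi i/4)$ or $x\mapsto ix\exp(\pi i/4)$ on $S^3$. So $S(\xi)/\tau_\rho$ is $L(8,1)$ or $L(8,3)$, according to the choice of $\rho$. These are not diffeomorphic, so the two involutions represent both exceptional classes. Finally, $(x,y)\mapsto(x,\rho y)$ conjugates $\sigma_\rho$ to $(x,y)\mapsto(y,-x)$. Hence both classes give the manifold $(S^2\times S^2)/\Z_4$ of Theorem \ref{finite}. (Compare the constructions with this quotient in \cite{HH23}.)
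\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
It remains to separate the fifteen homotopy types. The five simply connected manifolds have different intersection forms.

Seven manifolds have fundamental group $\Z_2$. Among them, only $\RP^4$ has Euler characteristic one, and only the nontrivial $\RP^2$-bundle over $S^2$ has a non-spin universal cover. The $S^2$-bundles over $\RP^2$ are $S(k\gamma\oplus(3-k)\eps)$, $k=0,1,2,3$. Let $x$ be the pull-back of $w_1(\gamma)$, so that $x^2\neq0$ and $x^3=0$. Their total Stiefel--Whitney classes $(1+x)^{3+k}$ are
$$1+x+x^2,\qquad 1,\qquad 1+x,\qquad 1+x^2,$$
and these distinguish them. The non-orientable manifold $\RP^4\#_{S^1}\RP^4$ is not homotopy equivalent to either of the non-orientable bundles, by \cite{KKR92} (see also \cite{HH23}).

Of the last three manifolds, one has fundamental group $\Z_4$. The other two have fundamental group $\Z_2\oplus\Z_2$ and cohomology rings $\Z_2[x,y]/(x^3,y^3)$ and $\Z_2[x,y]/(x^3,y^3+x^2y)$. The first ring has two nonzero classes of degree one with vanishing cube, and the second has only one.
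\end{proof}

For the manifolds in (C) we use the following result on nonlinear similarity.

\begin{thm}[\cite{CS99}, see also \cite{CSSW89}]\label{similar}
If two real representations of a finite cyclic group have dimension at most five and are equivariantly homeomorphic, then they are linearly isomorphic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{list}, we only have to show that homeomorphic members $N,N'$ of the list are diffeomorphic. If the fundamental group is finite, this follows from Theorem \ref{finite}. If it is infinite, it has one end in (B) and two ends in (C). So both manifolds belong to the same one of these families.

Let $N=S(\eta)$ and $N'=S(\eta')$ lie over aspherical surfaces $B$ and $B'$. A homeomorphism induces an isomorphism $\pi_1(B)\cong\pi_1(B')$, so up to homotopy it covers a diffeomorphism $\phi:B\rightarrow B'$. The class $w(N)$ is the pull-back of $w(B)w(\eta)$, and the pull-back is injective because the bundle has a section. Stiefel--Whitney classes of closed manifolds are homotopy invariants, so $w(\phi^*\eta')=w(\eta)$. A rank three bundle over a surface is determined by $w_1$ and $w_2$. Hence $\phi^*\eta'\cong\eta$ and $N\cong N'$.

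Now let $N=X_i(L)$ and $N'=X_{i'}(L')$, written as in (\ref{quotient}). We first show that $i=i'$. The first Betti number is one for $i=1,2$ and zero for $i=3,4$. The manifold $X_1(L)$ is orientable with abelian fundamental group, while $X_2(L)$ fails one of these two conditions. The manifold $X_3(L)$ is $S(\lambda\oplus\eps)$ for a line bundle $\lambda$ over the parallelizable manifold $L$, so it has $w_2=0$.

On $X_4(L)$, the class $w_2$ equals that of the flat bundle with holonomy $\Lambda\rightarrow SO(2)\times SO(2)\subset SO(4)$. It vanishes only if this homomorphism lifts to $Spin(4)$. The two generators of $\Lambda$, which act by $(\zeta,\pm\zeta^q)$, have equal squares. Any lifts of $(\zeta,\pm\zeta^q)$ lie in a maximal torus and differ by a lift of $(1,-1)$, whose square is $-1$. So their squares are different, and $w_2(X_4(L))\neq0$. Thus $i=i'$.

Next we recover $L$. Let $H$ be a maximal finite subgroup of $\Lambda$. It is the stabilizer of a point of $\R$. Adding the two ends to $S^3\times\R$ gives the unit sphere of a representation $\C^2\oplus\R$ of $H$, in which the summand $\R$ records the action on the ends. A homeomorphism $N\rightarrow N'$ carries $H$ to a maximal finite subgroup $H'$ of $\pi_1(N')$. It lifts to the universal covers, extends over the ends, and then extends over the cones. By Theorem \ref{similar}, the two five-dimensional representations of $H\cong H'$ are isomorphic. The summands $\R$ agree, so the summands $\C^2$ are isomorphic as real representations, and $S^3/H$ is isometric to $S^3/H'$. For $i\leq3$ the space $S^3/H$ is $L$, and for $i=4$ its unique connected double cover is $L$. Hence $L$ and $L'$ are isometric.

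Consequently $L=L(p,q)$ and $L'=L(p,q')$ with $q'\equiv\pm q^{\pm1}$ modulo $p$. An isometry between them is obtained by exchanging or conjugating coordinates; for $p\leq2$ we take the identity. This isometry commutes with the monodromy defining $X_2$. It also matches the pairs of involutions defining $X_4$, since these are exactly the elements of order two of the torus $(SO(2)\times SO(2))/\Z_p$ that act freely on the lens space. The manifolds $X_1$ and $X_3$ depend only on the lens space by definition. Therefore $X_i(L)\cong X_i(L')$.
\end{proof}

\begin{rem}
Homeomorphism cannot be weakened to homotopy equivalence in Theorem \ref{main}, as $L(7,1)\times S^1$ and $L(7,2)\times S^1$ show. We have not treated improper functions when the fundamental group is infinite. That class contains the mapping tori of all diffeomorphisms of closed $3$-manifolds, and we do not know whether it contains an exotic pair.
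\end{rem}

\section{Existence on exotic spheres}\label{sec-spheres}

Theorem \ref{total} lets us answer the problem of Ge and Tang with constant principal curvatures in place of constant mean curvature.

\begin{thm}\label{spheres}
Let $\Sigma^n$ be an exotic sphere with $n>4$. Fix an isoparametric family in the round $S^n$, with $g$ distinct principal curvatures. Then $\Sigma^n$ admits a totally isoparametric function whose regular levels and focal varieties are diffeomorphic to those of the family if and only if $g\geq2$ or $n$ is even.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{Ge16}, $\Sigma^n$ is a union of the same two disk bundles into which the family divides $S^n$. So it admits a properly transnormal function with the required levels. The focal varieties are points exactly when $g=1$. If $g\geq2$ or $n$ is even, Theorem \ref{total} applies. The case where $g=1$ and $n$ is odd is excluded by \cite[Theorem 1.2]{QT15}.
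\end{proof}

For $g=1$, this shows that every exotic sphere of even dimension $n>4$ is an example of the kind asked for in \cite[Problem 4.1]{QT15}. For $n=7$, it shows that every non-umbilic isoparametric family of $S^7$ has a counterpart with constant principal curvatures on the Gromoll--Meyer sphere. Combining Theorem \ref{spheres} with the four-dimensional results, we obtain a statement for all dimensions.

\begin{cor}
Let $\Sigma^n$ be a homotopy sphere, $n\geq2$. It admits a totally isoparametric function if and only if it is not an exotic $4$-sphere. It admits one with two points as focal varieties if and only if it is diffeomorphic to $S^n$, or $n$ is even and different from $4$.
\end{cor}

\end{document}
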